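\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Vscr{\mathscr{V}}
\newcommand\ii{\mathfrak{i}}
\newcommand\CMIn{\mathrm{CMI}_-}
\newcommand\dist{\mathrm{dist}}
\newcommand\Mb{\overline M}

\begin{document}

\begin{center}
{\bf\LARGE Complete bounded minimal surfaces\\[1mm] of negative curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\bf Abstract}\hspace{1mm}
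Hadamard asked whether a complete surface of negative curvature in $\R^3$ can be bounded. Nadirashvili answered the question with a minimal disc. We prove that every bordered Riemann surface admits a complete conformal minimal immersion into $\R^3$ that is bounded by Jordan curves and has strictly negative Gauss curvature at every point. We also show that every orientable open surface, of finite or infinite topological type, carries a complete bounded minimal immersion of negative curvature.

\smallskip
\noindent{\bf Keywords}\hspace{1mm}
Riemann surface, complete minimal surface, Gauss map, umbilic point, Hadamard's problem, Calabi--Yau problem

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace{1mm}
Primary 53A10. Secondary 30F99, 32E30, 53C42
\end{quote}

\section{Introduction and main results}\label{sec:intro}

\noindent
A problem going back to Hadamard \cite{Hadamard} in 1898 asks whether a complete immersed surface of negative Gauss curvature can lie in a ball of $\R^3$. Efimov proved that the curvature of a complete surface in $\R^3$ cannot be bounded above by a negative constant \cite{Efimov}. In 1996, Nadirashvili constructed a complete bounded minimal disc of negative curvature \cite{Nadirashvili}; see also the notes of Collin and Rosenberg \cite{CR}. This one example settled both Hadamard's problem and the Calabi--Yau problem for immersed minimal surfaces.

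The Calabi--Yau side of this theorem has since grown into a general theory, surveyed in \cite[Chapter 7]{AFLbook}. Complete bounded minimal surfaces were found with any finite genus by L\'opez, Mart\'in, and Morales \cite{LMM}, and with any topology by Ferrer, Mart\'in, and Meeks \cite{FMM}. Alarc\'on and Forstneri\v c showed that every bordered Riemann surface occurs as the complex structure \cite{AF15}. Together with Drinovec Drnov\v sek and L\'opez, they obtained uniform approximation and Jordan boundaries \cite{ADFL}. There are now versions with countably many ends \cite{AF21} and with symmetries \cite{AF26}.

These theorems do not address Hadamard's side. The curvature of a nonflat minimal surface vanishes at its umbilic points, which are the critical points of the Gauss map, and the constructions just mentioned do not exclude such points. Nor can umbilics be removed afterwards by a small perturbation, since they are the zeros of a holomorphic differential. To our knowledge, it has remained open which topological and conformal types other than the disc carry a complete bounded minimal immersion of negative curvature.

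In this paper, we show that all orientable topological types occur, as do all the conformal types obtained in \cite{AF15, ADFL, AF21}.

Let us fix some terminology. All surfaces are connected. A {\em bordered Riemann surface} is a relatively compact domain $M$ with nonempty smooth real analytic boundary $bM$ in a Riemann surface. The interior of any compact Riemann surface with boundary is such a domain in its double. We denote by $\CMIn(\Mb)$ the set of conformal minimal immersions into $\R^3$, defined on some neighbourhood of $\Mb$, whose Gauss curvature is negative everywhere. The {\em flux} of a conformal minimal immersion $X$ is the homomorphism $H_1(M,\Z)\to\R^3$ given by $[C]\mapsto\Im\int_C2\partial X$.

Our first main result prescribes the complex structure.

\begin{theorem}\label{th:bordered}
Let $M$ be a bordered Riemann surface.

{\rm(a)} Every $X\in\CMIn(\Mb)$ is a uniform limit on $\Mb$ of continuous maps $Y:\Mb\to\R^3$ such that $Y|_{bM}$ is injective and $Y|_M$ is a complete conformal minimal immersion of negative curvature with the same flux as $X$.

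{\rm(b)} There is a complete conformal minimal immersion $M\to\R^3$ of negative curvature, with any given flux, that is bounded by finitely many disjoint Jordan curves.
\end{theorem}

Without the curvature conditions, this is the three-dimensional case of \cite[Theorem 1.1]{ADFL}. Our second main result removes all restrictions on the topology of an orientable example.

\begin{theorem}\label{th:topology}
Every orientable open surface admits a complete bounded minimal immersion into $\R^3$ of negative curvature. More precisely, every open Riemann surface $R$ contains a domain diffeomorphic to $R$ on which there is a conformal immersion with these properties.
\end{theorem}

The complex structure can also be prescribed on some surfaces of infinite topological type.

\begin{theorem}\label{th:countable}
Let $M$ be a domain in a compact Riemann surface whose complement is a nonempty countable union of pairwise disjoint closed discs with real analytic boundaries. Then $M$ admits a complete bounded conformal minimal immersion into $\R^3$ of negative curvature.
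\end{theorem}

By the uniformisation theorem of He and Schramm \cite{HS}, this covers every open Riemann surface of finite genus with countably many ends, none of which is a point end.

\begin{remark}
By Hurwitz's theorem, the approximation in Theorem \ref{th:bordered}(a) is impossible for a nonflat $X$ with an umbilic in $M$. The surfaces in that theorem are not embedded, by the theorem of Colding and Minicozzi \cite{CM}. We do not treat nonorientable surfaces.
\end{remark}

The three theorems are proved in Section \ref{sec:proofs} from Theorem \ref{th:technical}, which enlarges the intrinsic radius of a surface at a quadratically small extrinsic cost. This use of Pythagoras' theorem is due to Nadirashvili, and we arrange it as in \cite{ADFL}. The Riemann--Hilbert deformations of \cite{AF15, ADFL} give no control of the critical points of the Gauss map $g$, so we do not use them. Instead, we work with two kinds of nowhere-vanishing multipliers. One kind multiplies the Weierstrass form and leaves $g$ unchanged. The other multiplies $dg/g$ and gives a deformation of L\'opez--Ros type \cite{LR} that creates no critical points. Periods are corrected by the method of period dominating multipliers \cite{AFL19, AL}. As in \cite{Nadirashvili}, part of the deformed surface must then be discarded, which changes the complex structure. In Section \ref{sec:structure}, we recover the structure by moving one short arc of the boundary.

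\section{The main technical theorem}\label{sec:technical}

\noindent
If $X$ is a nonflat conformal minimal immersion into $\R^3$, then $\Phi=2\partial X$ is a nowhere-vanishing holomorphic $1$-form with values in $\C^3$, and $dX=\Re\Phi$. In terms of the complex Gauss map $g$, the form and the induced length element are
\begin{equation}\label{eq:W}
\Phi=\Big(\frac12\Big(\frac1g-g\Big),\frac\ii2\Big(\frac1g+g\Big),1\Big)\phi_3,
\qquad ds_X=\frac12\Big(|g|+\frac1{|g|}\Big)|\phi_3|.
\end{equation}
The curvature is negative if and only if $g$ is a local biholomorphism into $\C\mathbb P^1$ (see \cite[Chapter 2]{AFLbook}). For a unit vector $e\in\R^3$, we write $\phi^X_e=2\partial\langle X,e\rangle$. Then $|\phi_e^X|\le ds_X$, and $\phi^X_e$ vanishes exactly where $e$ is normal to the surface. The intrinsic distance on $\Mb$ is denoted by $\dist_X$.

This section is devoted to the following result.

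\begin{theorem}\label{th:technical}
Let $M$ be a bordered Riemann surface, $p_0\in M$, $X\in\CMIn(\Mb)$, and $F:bM\to\R^3$ be continuous. Suppose that $r>0$ and $d\ge0$ satisfy
\[
|X-F|<r\ \text{ on } bM,\qquad \dist_X(p_0,bM)>d.
\]
Then for every $s>0$ there is $Y\in\CMIn(\Mb)$, with the same flux as $X$, such that
\[
|Y-F|<\sqrt{r^2+s^2}\ \text{ on } bM,\qquad \dist_Y(p_0,bM)>d+s.
\]
\end{theorem}

The proof rests on three lemmas. The first moves finitely many boundary points far away intrinsically. It takes the place of the Forstneri\v c--Wold method of exposing points \cite{FW} used in \cite{ADFL}.

\begin{lemma}[Boundary points]\label{lem:points}
Let $X\in\CMIn(\Mb)$ and $p_0\in M$. Let $Q\subset bM$ be a finite set, and let $e_1,\ldots,e_k$ be unit vectors such that no $\phi^X_{e_i}$ has a zero on $bM$. Given $T>0$, we can approximate $X$ uniformly on $\Mb$ by immersions $\widetilde X\in\CMIn(\Mb)$, with the same Gauss map and flux, such that
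\[
\int_\sigma\min_i|\phi^{\widetilde X}_{e_i}|\ge T\quad\text{for every path $\sigma$ in $\Mb$ from $p_0$ to $Q$.}
\]
\end{lemma}

The other two lemmas need some notation. A {\em collar} is an open neighbourhood $W$ of $\Mb$ obtained by adding an annulus along each boundary curve. A compact set $S\subset W$ is {\em Runge} if $W\setminus S$ has no relatively compact component in $W$. A {\em box} is a set
\[
D=\{|\Re\zeta|<a,\ 0<\Im\zeta<h\}\subset M,
\]
together with a number $b\in(0,a)$, where $\zeta$ is a holomorphic coordinate on a neighbourhood of $\overline D$ in which $M$ is given by $\Im\zeta>0$. For integers $j>4/h$, the {\em strips} of the box are
\[
Z^j=\{|\Re\zeta|<b,\ 0\le\Im\zeta<1/j\}.
\]
Suppose that we are given a collar $W$ and boxes $D_1,\ldots,D_k$ with pairwise disjoint closures and strips $Z_i^j$. Let $\Delta\subset W$ be a small closed coordinate disc, centred at a point of $bM$ and meeting $\Mb$ in a half-disc, that is disjoint from every $\overline D_i$. We set $N=\Mb\cup\Delta$. This set is Runge in $W$.

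\begin{lemma}[Boundary arcs]\label{lem:arcs}
Let $X:W\to\R^3$ be a conformal minimal immersion of negative curvature. Let $Z=Z_i^j$ be a strip, and let
\[
B=\{|\Re\zeta|\le b_0,\ 0\le\Im\zeta\le1/(2j)\}\subset Z,\qquad 0<b_0<b.
\]
Let $e$ be a unit vector such that $\phi_e^X$ has no zeros on $\overline Z$, and let $T>0$. Then there are conformal minimal immersions $X_n:W\to\R^3$ of negative curvature, with the same flux as $X$, such that
\begin{enumerate}[\rm(i)]
\item $X_n\to X$ in $\Cscr^1(N\setminus Z)$,
\item $\langle X_n,e\rangle\to\langle X,e\rangle$ in $\Cscr^1(N)$, and
\item $ds_{X_n}>T|d\zeta|$ on $B$.
\end{enumerate}
\end{lemma}

\begin{lemma}[The complex structure]\label{lem:structure}
For each $i$ and all large $j$, let $D_i^j$ be a simply connected domain with $D_i\setminus Z_i^j\subset D_i^j\subset D_i$. Set
\[
M^j=\Big(M\setminus\bigcup_iD_i\Big)\cup\bigcup_iD_i^j,
\]
and let $A^j\subset M^j\setminus\Delta$ be compact. Then for all large $j$ there are $\Cscr^1$ immersions $\psi_j:\Mb\to W$, holomorphic on $M$, with the following properties.
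\begin{enumerate}[\rm(i)]
\item $\psi_j(\Mb)\subset\overline{M^j}\cup\Delta$ and $\psi_j(bM)\cap A^j=\varnothing$.
\item $\psi_j\to\mathrm{id}$ uniformly on compact subsets of $M$.
\item Let $E\subset\Mb$ be compact, and let $U$ be a neighbourhood of the union of $E$ and those $\overline D_i$ that meet $E$. Then $\psi_j(E)\subset U$ for all large $j$.
\end{enumerate}
\end{lemma}

No regularity of the domains $D_i^j$ is assumed, and $A^j$ may come arbitrarily close to the boundary of $M^j$.

\begin{proof}[Proof of Theorem \ref{th:technical} assuming the three lemmas]
Choose $r'$ with $\max_{bM}|X-F|<r'<r$. Choose $\epsilon\in(0,s)$ and a smoothly bounded compact domain $L\subset M$, with $p_0$ in its interior, such that
\begin{equation}\label{eq:eps}
\sqrt{r'^2+2r'\epsilon+s^2}+\epsilon<\sqrt{r^2+s^2}
\end{equation}
and
\begin{equation}\label{eq:L}
\dist_X(p_0,bL)>d+5\epsilon.
\end{equation}
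Write $\ell=d+s+2\epsilon$.

Take a finite set $Q$, with at least three points on each boundary curve, that divides $bM$ into short closed arcs $I_1,\ldots,I_k$. If the arcs are short enough, there are nonzero vectors $c_i$ with $|c_i|<r'$ and
\begin{equation}\label{eq:ci}
|X(x)-F(y)-c_i|<\epsilon\quad\text{for all }x,y\in I_i.
\end{equation}
The normals of $X$ along $bM$ form a set of measure zero in the sphere. After perturbing the $c_i$, we may therefore assume that $\phi^X_{e_i}$ has no zeros on $bM$, where $e_i=c_i/|c_i|$.

We replace $X$ by an approximation given by Lemma \ref{lem:points}, keeping the notation $X$. Conditions \eqref{eq:L} and \eqref{eq:ci} persist, and the forms $\phi^X_{e_i}$ still have no zeros on $bM$. Set $\lambda=\min_i|\phi^X_{e_i}|$. We now have a closed neighbourhood $V$ of $Q$ in $\Mb$ such that
\begin{equation}\label{eq:V}
\int_\sigma\lambda\ge2\ell\quad\text{for every path $\sigma$ in $\Mb$ from $p_0$ to $V$.}
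\end{equation}

Choose a collar $W$ on which $X$ is an immersion of negative curvature. Choose neighbourhoods $U_i\subset W$ of $I_i$ such that \eqref{eq:ci} holds for $x\in U_i$ and $y\in I_i$. Any two values of $X$ on $U_i$ then differ by less than $2\epsilon$. Since $bM$ is real analytic, there are boxes $D_i$ with pairwise disjoint closures such that
\begin{itemize}
\item $\overline D_i\subset U_i\setminus L$ and $\overline D_i\cap bM\subset I_i\setminus Q$,
\item $\phi^X_{e_i}$ has no zeros on $\overline D_i$, and
\item the closure of $I_i\setminus V$ lies in a segment $(-b_0,b_0)$ of the box, with $b_0<b$.
\end{itemize}
Let $B_i^j\subset Z_i^j$ be the rectangle of Lemma \ref{lem:arcs} for this $b_0$. Take $\Delta$ centred at a point of $Q$ and so small that $\Delta\cap\Mb\subset V$.

Fix a large $j$ and set $K^j=N\setminus\bigcup_iZ_i^j$. We apply Lemma \ref{lem:arcs} successively for $i=1,\ldots,k$, with the strip $Z_i^j$ and the vector $e_i$. Each application changes the immersion as little as we wish on the closures of the other strips. We obtain a conformal minimal immersion $Y_j:W\to\R^3$ of negative curvature, with the flux of $X$, that satisfies the following conditions.
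\begin{enumerate}[\rm(a)]
\item $\|Y_j-X\|_{\Cscr^1(K^j)}<\min\{\epsilon,1/j\}$, and \eqref{eq:L} holds for $Y_j$.
\item $|\langle Y_j-X,e_i\rangle|<\epsilon$ on $Z_i^j$.
\item $ds_{Y_j}\ge\lambda/2$ on $\Mb$.
\item Every path in $\Mb$ from $\Mb\setminus B_i^j$ to $I_i\setminus V$ has $Y_j$-length at least $\ell$.
\end{enumerate}
Condition (c) holds on $K^j\cap\Mb$ by $\Cscr^1$ approximation, and on $Z_i^j$ because $ds_{Y_j}\ge|\phi^{Y_j}_{e_i}|\ge|\phi^X_{e_i}|/2$ there. Condition (d) comes from taking $T$ large.

Let $D_i^j$ be the component of $\{x\in D_i:|Y_j(x)-X(x)|<s\}$ that contains the connected set $D_i\setminus Z_i^j$. The function $|Y_j-X|$ is subharmonic, so $D_i^j$ is simply connected by the maximum principle. Define $M^j$ as in Lemma \ref{lem:structure}. Then
\begin{equation}\label{eq:s}
|Y_j-X|\le s\quad\text{on }\overline{M^j}\cup\Delta.
\end{equation}

We claim that every path $\sigma$ in $\Mb$ from $p_0$ to the closed set $(\Mb\setminus M^j)\cup V$ has $Y_j$-length at least $\ell$. Stop $\sigma$ at its first point $x$ in this set. If $x\in V$, the claim follows from \eqref{eq:V} and (c). If $x\in bM\setminus V$, it follows from (d). Otherwise, $x$ lies in some $Z_i^j$ and $|Y_j(x)-X(x)|=s$. Let $x'$ be the last point of $\sigma$ in $K^j$. Then $x'\in\overline{Z_i^j}\subset U_i\setminus L$. By (a), the part of $\sigma$ up to $x'$ has length greater than $d+5\epsilon$. The rest has length at least
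\[
|Y_j(x)-Y_j(x')|\ge s-|X(x)-X(x')|-|Y_j(x')-X(x')|>s-3\epsilon.
\]
This proves the claim.

Hence the compact set
\[
A^j=\{x\in\Mb:\dist_{Y_j}(p_0,x)\le d+s+\epsilon\}
\]
lies in $M^j\setminus\Delta$. Let $\psi_j$ be given by Lemma \ref{lem:structure}. We verify the two inequalities of the theorem for $Y_j\circ\psi_j$ when $j$ is large.

The map $\psi_j$ takes a path from $p_0$ to $bM$ to a path that starts at $\psi_j(p_0)$ and leaves $A^j$. Moreover, $\dist_{Y_j}(p_0,\psi_j(p_0))\to0$ by (a) and Lemma \ref{lem:structure}(ii). Thus
\[
\dist_{Y_j\circ\psi_j}(p_0,bM)>d+s.
\]

Next, let $y\in I_i$ and $x=\psi_j(y)$. Lemma \ref{lem:structure}(iii), with $E=I_i$, shows that for large $j$, independently of $y$, the point $x$ lies in $U_i$ and in no $\overline D_m$ with $m\ne i$. So $x\in K^j\cup Z_i^j$. By (a), (b), and \eqref{eq:s}, the vector $w=Y_j(x)-X(x)$ satisfies $|w|\le s$ and $|\langle w,e_i\rangle|<\epsilon$. Now \eqref{eq:ci} and \eqref{eq:eps} give
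\[
|Y_j(\psi_j(y))-F(y)|<|c_i+w|+\epsilon\le\sqrt{r'^2+2r'\epsilon+s^2}+\epsilon<\sqrt{r^2+s^2}.
\]

For large $j$, the map $\psi_j$ induces the same map on homology as the inclusion, so the flux is unchanged. Fix such a $j$. By the $\Cscr^1$ Mergelyan theorem \cite[Sections 1.12 and 1.13]{AFLbook}, $\psi_j$ can be approximated in $\Cscr^1(\Mb)$ by holomorphic maps $\psi$ from neighbourhoods of $\Mb$ into $W$. If the approximation is close, then $\psi$ is a local biholomorphism near $\Mb$, and $Y=Y_j\circ\psi$ has all the required properties.
\end{proof}

We now prepare for the proofs of Lemmas \ref{lem:points} and \ref{lem:arcs}. Call piecewise smooth paths $C_1,\ldots,C_l$ in an open Riemann surface $W$ {\em independent} if their union is Runge and each $C_i$ contains an arc $E_i$ that it traverses once and that meets no other path of the family. For example, the loops of an embedded bouquet onto which $W$ deformation retracts form an independent homology basis. The next lemma is a version of the period dominating multipliers of \cite[Lemma 3.2]{AFL19}; see also \cite[Section 2]{AL}.

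\begin{lemma}\label{lem:periods}
Let $C_1,\ldots,C_l$ be independent paths in $W$, and let $f\in\Oscr(W)$, $f\not\equiv0$. Let $\Phi$ be a continuous $\C^m$-valued $1$-form along the paths that is holomorphic, with $\C$-linearly independent components, near each $E_i$.

{\rm(a)} The linear map $\Oscr(W)\to(\C^m)^l$, $v\mapsto\big(\int_{C_i}vf\Phi\big)_i$, is surjective.

{\rm(b)} If continuous forms $\Phi_n$ converge to $\Phi$ uniformly along the paths, then for large $n$ there are $v_n\in\Oscr(W)$, tending to $0$ locally uniformly, such that
\[
\int_{C_i}e^{fv_n}\Phi_n=\int_{C_i}\Phi,\qquad i=1,\ldots,l.
\]
\end{lemma}

\begin{proof}
(a) Suppose that $\sum_i\int_{C_i}vf\,(a_i\cdot\Phi)=0$ for all $v\in\Oscr(W)$, where $a_i\in\C^m$. By Mergelyan's theorem, this holds for all continuous functions $v$ on $\bigcup_iC_i$. Taking $v$ supported in $E_i$ shows that $a_i\cdot\Phi$ vanishes along $E_i$, and hence near it. Thus $a_i=0$.

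(b) Choose a subspace $H\subset\Oscr(W)$ on which the map in (a) is bijective. The holomorphic maps
\[
H\ni v\longmapsto\Big(\int_{C_i}e^{fv}\Phi_n-\int_{C_i}\Phi\Big)_i
\]
converge locally uniformly to a map that vanishes at $0$ and has an invertible differential there. They therefore have zeros $v_n\to0$.
\end{proof}

By \eqref{eq:W}, the components of $2\partial X$ are linearly independent whenever the Gauss map is nonconstant.

\begin{proof}[Proof of Lemma \ref{lem:points}]
Let $W$ be a collar on which $X$ is an immersion of negative curvature, and let $\Phi=2\partial X$. At each point of $Q$, take a centred coordinate $\zeta$ in which $M$ is given by $\Im\zeta>0$. There is a meromorphic function on $W$ whose only poles are at these points, with principal parts $\ii/\zeta$. Its real part is bounded below on $\Mb\setminus Q$. Adding a large constant and taking the reciprocal, we get a holomorphic function $w$ near $\Mb$ such that $\Re w\ge0$ on $\Mb$, and whose only zeros on $\Mb$ are simple zeros at the points of $Q$.

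Fix $\rho>0$ so small that $P=\{x\in\Mb:|w(x)|\le\rho\}$ consists of small neighbourhoods of these points, on each of which $w$ is a coordinate. We may assume that $P$ contains neither $p_0$ nor a zero of any $\phi^X_{e_i}$.

For small $\delta>0$, put $\eta=\exp(-\delta^{-2})$ and
\[
m_\delta=\Big(1+\frac\delta{w+\eta}\Big)^{1+\ii},
\]
using the principal branch. This function is holomorphic and nowhere zero near $\Mb$, and $m_\delta\to1$ locally uniformly on $\Mb\setminus Q$ as $\delta\to0$. Let $\delta\to0$ along a sequence. Lemma \ref{lem:periods}(b), for an independent homology basis in $M$, gives $v_\delta\to0$ in $\Oscr(W)$ such that $m_\delta e^{v_\delta}\Phi$ has the same periods as $\Phi$. Then
\[
X_\delta=X(p_0)+\Re\int_{p_0}m_\delta e^{v_\delta}\Phi
\]
belongs to $\CMIn(\Mb)$ and has the same Gauss map and flux as $X$.

We have $|m_\delta|\ge e^{-\pi/2}\delta/(|w|+\eta)$ on $\Mb$. So there is $c>0$, independent of $\delta$, such that for every path $\sigma$ from $p_0$ to $Q$,
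\[
\int_\sigma\min_i|\phi_{e_i}^{X_\delta}|\ge c\,\delta\int_0^\rho\frac{dt}{t+\eta}\ge c\,\delta\,(\delta^{-2}+\log\rho).
\]
The right-hand side tends to infinity.

It remains to show that $X_\delta\to X$ uniformly. On the half-plane $\Re t>0$, set
\[
H(t)=\int_1^t\big((1+1/\tau)^{1+\ii}-1\big)\,d\tau.
\]
The integrand is $O(1/|\tau|)$ for $|\tau|\ge1$ and $\tau^{-1-\ii}+O(1)$ for $|\tau|\le1$. The primitive $\ii\tau^{-\ii}$ of $\tau^{-1-\ii}$ is bounded on the half-plane, so $|H(t)|\le C(1+\log^+|t|)$. Hence $G_\delta=\delta H((w+\eta)/\delta)$ satisfies
\[
dG_\delta=(m_\delta-1)\,dw,\qquad \sup_P|G_\delta|=O(\delta\log(1/\delta)).
\]
On $P$, write $e^{v_\delta}\Phi=a_\delta\,dw$. The maps $a_\delta$ and their derivatives are uniformly bounded. Integration by parts shows that the integral of $(m_\delta-1)e^{v_\delta}\Phi=a_\delta\,dG_\delta$ tends to $0$, uniformly over paths in $P$ of bounded length. Outside $P$, this form tends to $0$ uniformly, and $(e^{v_\delta}-1)\Phi$ does so on all of $\Mb$. Every point of $\Mb$ is joined to $p_0$ by a path of uniformly bounded length that meets $P$ in at most one subarc. The conclusion follows.
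\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arcs}]
Rotate so that $e=(0,0,1)$, and let $(g,\phi_3)$ be the data \eqref{eq:W} of $X$. Since $g$ is a local biholomorphism, its zeros and poles are simple and the meromorphic form $\omega=dg/g$ has no zeros. It has no poles on $\overline Z$. Choose $f\in\Oscr(W)$ with simple zeros exactly at the poles of $\omega$. We shall multiply $\omega$ by an exponential, in the manner of Gunning and Narasimhan \cite{GN}.

Let $K=N\setminus Z$, and let $\gamma$ be the segment from $\ii/j\in K$ to $\ii/(2j)\in B$. The set $S=K\cup\gamma\cup B$ is Runge in $W$, because both components of $Z\setminus(\gamma\cup B)$ reach $bM$ and so are joined to $W\setminus N$.

Choose a continuous real function $\vartheta$ on $\gamma$, vanishing at the endpoints, such that $\Re(e^{\ii\vartheta}\omega)$ is positive along some interior subarc. Let $\beta\ge0$ be a nonzero continuous function supported in that subarc. Define $u=\ii\vartheta+t\beta$ on $\gamma$ and $u=0$ on $K\cup B$. The real part of
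\[
\kappa=\int_\gamma(e^u-1)\,\omega
\]
tends to $+\infty$ with $t$. Fix $t$ so large that $\frac12|e^\kappa g\phi_3|>T|d\zeta|$ on $B$.

By Mergelyan's theorem, there are $u_n\in\Oscr(W)$ converging uniformly on $S$ to the function that equals $u/f$ on $\gamma$ and $0$ on $K\cup B$. Take an independent homology basis of $W$ in the interior of $K$ that avoids the poles of $\omega$. Lemma \ref{lem:periods}(b), with $m=1$, gives $v_n\to0$ such that
\[
\omega_n=e^{f(u_n+v_n)}\omega
\]
has the same integrals as $\omega$ over this basis. The form $\omega_n-\omega$ is holomorphic on $W$, so it is exact. It converges uniformly to $0$ on $K\cup B$ and to $(e^u-1)\omega$ on $\gamma$. Fix $p\in K$ and set
\[
g_n=g\exp\int_p(\omega_n-\omega).
\]
This function has the same simple zeros and poles as $g$, and $dg_n/g_n=\omega_n$ has no zeros. Hence $g_n$ is a local biholomorphism on $W$. Moreover, $g_n/g\to1$ uniformly on $K$, and $g_n/g\to e^\kappa$ uniformly on $B$.

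Let $\Phi_n$ be the form given by \eqref{eq:W} for the data $(g_n,\phi_3)$. It is holomorphic and nowhere zero, and $\Phi_n\to2\partial X$ uniformly on $K$. Lemma \ref{lem:periods}(b), with $m=3$ and the constant function $1$ in place of $f$, gives $w_n\to0$ in $\Oscr(W)$ such that $e^{w_n}\Phi_n$ has the periods of $2\partial X$. Define
\[
X_n=X(p)+\Re\int_pe^{w_n}\Phi_n.
\]
Its Gauss map is $g_n$, so its curvature is negative, and (i) holds. The third component $e^{w_n}\phi_3$ converges to $\phi_3$ locally uniformly on $W$, which gives (ii). Finally, $ds_{X_n}\ge\frac12|e^{w_n}g_n\phi_3|$, so (iii) holds for large $n$.
\end{proof}

Only Lemma \ref{lem:structure} is left. It does not involve minimal surfaces, and we prove it in Section \ref{sec:structure}.

\section{Proofs}\label{sec:proofs}

\noindent
We begin with the consequence of Theorem \ref{th:technical} on which all three main theorems rely.

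\begin{corollary}\label{cor:step}
Let $M$ be a bordered Riemann surface, $p_0\in M$, and $T>0$. Every $X\in\CMIn(\Mb)$ can be approximated uniformly on $\Mb$ by immersions $Y\in\CMIn(\Mb)$, with the same flux, such that $\dist_Y(p_0,bM)>T$ and $Y|_{bM}$ is injective.
\end{corollary}

\begin{proof}
Given $\epsilon>0$, let $s_n=\epsilon/(2n)$. Then $\sum s_n=\infty$ and $\epsilon^2/4+\sum s_n^2<\epsilon^2$. Apply Theorem \ref{th:technical} repeatedly, with the fixed map $F=X|_{bM}$ and with $s=s_1,s_2,\ldots$, starting from $r=\epsilon/2$ and $d=0$. After finitely many steps, we have $\dist_Y(p_0,bM)>T$ and $|Y-X|<\epsilon$ on $bM$. By the maximum principle, $|Y-X|<\epsilon$ on $\Mb$.

We obtain injectivity by the general position argument of \cite{ADFL}, using multipliers so as to keep the Gauss map fixed. Let $\Phi=2\partial Y$ on a small collar $W$. There is a compact set $\Sigma\subset bM\times bM$, disjoint from the diagonal, outside which no map sufficiently $\Cscr^1$-close to $Y$ identifies two distinct points. For $(x,y)\in\Sigma$, a path from $x$ to $y$ can be added to a bouquet of basis loops in $M$ so that the family is independent. By Lemma \ref{lem:periods}(a) and compactness, there is a finite-dimensional subspace $H\subset\Oscr(W)$ such that, for each $(x,y)\in\Sigma$, the periods of $v\Phi$ and the integral $\int_x^yv\Phi$ can be prescribed simultaneously with $v\in H$.

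Those $v\in H$ near $0$ for which $e^v\Phi$ has the periods of $\Phi$ thus form a manifold. For such $v$, set $Y_v=Y(p_0)+\Re\int_{p_0}e^v\Phi$. The map $(v,x,y)\mapsto Y_v(y)-Y_v(x)$ is a submersion into $\R^3$ near $\{0\}\times\Sigma$. Since $bM\times bM$ has dimension $2$, Sard's theorem gives arbitrarily small $v$ for which this map has no zeros on $\Sigma$. We replace $Y$ by $Y_v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:bordered} and \ref{th:countable}]
We first note that for a bordered Riemann surface $M$, the set $\CMIn(\Mb)$ contains immersions with any given flux. A collar $W$ carries a holomorphic function $g$ without critical points \cite{GN}. Every nonconstant meromorphic function on an open Riemann surface is the Gauss map of a conformal minimal immersion with any given flux (\cite[Theorem 1.1]{AFL19}; see also \cite[Theorem 2.1]{AL}). An immersion with Gauss map $g$ has negative curvature. Thus part (b) of Theorem \ref{th:bordered} follows from part (a).

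We prove the remaining assertions together, following the limiting argument of \cite{AF21}. For Theorem \ref{th:bordered}(a), let $M_k=M$ for all $k\ge1$, and let $X_0=X$. For Theorem \ref{th:countable}, we may assume that there are infinitely many discs. Let $M_k$ be the complement of the first $k$ of them, and take any $X_0\in\CMIn(\Mb_1)$. In both cases, $\Mb\subset\bigcap_k\Mb_k$, and each point of $bM$ lies in $bM_k$ for all large $k$. Fix $p_0\in M$, an exhaustion of $M$ by compact sets $L_k$, a distance function $\varrho$ on $\Mb$, and $\epsilon_0>0$.

Suppose that $X_{k-1}$ and $\epsilon_{k-1}$ have been chosen. Corollary \ref{cor:step} gives $X_k\in\CMIn(\Mb_k)$, injective on $bM_k$ and with the flux of $X_{k-1}|_{M_k}$, such that
\[
|X_k-X_{k-1}|<\epsilon_{k-1}\ \text{ on }\Mb_k,\qquad \dist_{X_k}(p_0,bM_k)>4k+1.
\]
Choose $0<\epsilon_k<\epsilon_{k-1}/2$ so small that every continuous map $Y:\Mb\to\R^3$ that is harmonic on $M$ and satisfies $|Y-X_k|\le2\epsilon_k$ has the following properties.
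\begin{enumerate}[\rm(a)]
\item $Y$ is an immersion of negative curvature near $L_k$.
\item $Y(x)\ne Y(y)$ for $x,y\in bM\cap bM_k$ with $\varrho(x,y)\ge1/k$.
\item Every path in $M$ from $p_0$ to a point $x$ with $\dist_{X_k}(p_0,x)\ge4k+1$ has $Y$-length at least $k$.
\end{enumerate}
Interior estimates for harmonic functions give (a), and compactness gives (b). For (c), choose $c\in(0,1)$ such that $|X_k(x)-X_k(y)|\ge c/2$ whenever $\dist_{X_k}(x,y)=c$. This is possible because $X_k$ is an immersion of a compact surface with smooth boundary. A path as in (c) contains at least $4k/c$ consecutive subarcs whose endpoints are at $X_k$-distance $c$. If $\epsilon_k\le c/16$, each of them has $Y$-length at least $c/4$.

The maps $X_k$ converge uniformly on $\Mb$ to a continuous map $Y$ with $|Y-X_k|\le2\epsilon_k$ for all $k\ge0$. It is conformal and harmonic on $M$. By (a), it is an immersion of negative curvature there, and by (b), it is injective on $bM$. A divergent path in $M$ from $p_0$ accumulates at a point of $bM$. So (c) applies to an initial segment of the path for every large $k$, and its length is infinite. Thus $Y|_M$ is complete. In the bordered case, $Y$ has the flux of $X$, and $\epsilon_0$ was arbitrary.
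\end{proof}

For Theorem \ref{th:topology}, we also need to attach handles without creating umbilics. Let $\B$ be the open unit ball in $\R^3$.

\begin{lemma}\label{lem:handle}
Let $M$ be a bordered Riemann surface in an open Riemann surface $R$. Let $\gamma\subset R\setminus M$ be a smooth embedded arc that meets $bM$ exactly at its two endpoints, and does so transversely. Set $S=\Mb\cup\gamma$. Every $X\in\CMIn(\Mb)$ with $X(\Mb)\subset\B$ is a uniform limit on $\Mb$ of conformal minimal immersions of negative curvature from neighbourhoods of $S$ into $\B$.
\end{lemma}

\begin{proof}
Extend $X$ along $\gamma$ as a smooth regular curve in $\B$, and extend its unit normal as a smooth unit field normal to this curve. Both extensions are to agree with the given data near the endpoints. They determine an extension of $\Phi=2\partial X$ along $\gamma$ as a nowhere-vanishing null form with $\Re\Phi=dX$. After a rotation, the normal is nowhere vertical on $bM\cup\gamma$. Then $\Phi$ is given on $S$ by \eqref{eq:W}, where $g$ and $\phi_3$ are finite and nonzero on $bM\cup\gamma$.

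The curve $g|_\gamma$ in $\C\setminus\{0\}$ is a uniform limit of regular curves that agree with it near the endpoints. Let $\tilde g_n$ be the resulting extensions of $g|_{\Mb}$ to $S$. Choose a meromorphic function $g_*$ and a holomorphic $1$-form $\phi_*$ on $R$ with the same divisors on $S$ as $g$ and $\phi_3$, respectively. By Mergelyan's theorem \cite[Section 1.12]{AFLbook}, the nowhere-vanishing functions $\tilde g_n/g_*$ and $\phi_3/\phi_*$ can be approximated in $\Cscr^1(S)$ by holomorphic functions near $S$.

Taking close approximations and multiplying back, we obtain Weierstrass data $(g_n,\phi_{3,n})$ near $S$ such that $g_n$ has no critical points on $S$. The associated forms $\Phi_n$ are holomorphic and nowhere zero near $S$, and they converge to $\Phi$ uniformly on $S$.

A regular neighbourhood of $S$ has an independent homology basis in $S$ whose arcs $E_i$ lie in $M$. Lemma \ref{lem:periods}(b) gives $v_n\to0$ such that $e^{v_n}\Phi_n$ has the periods of $\Phi$, which are purely imaginary. For $p\in M$, the maps $X(p)+\Re\int_pe^{v_n}\Phi_n$ converge to $X$ uniformly on $S$. For large $n$, their restrictions to small enough neighbourhoods of $S$ are as required.
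\end{proof}

\begin{proof}[Proof of Theorem \ref{th:topology}]
Every orientable open surface carries a complex structure, so it suffices to prove the second assertion. We alternate between adding topology and increasing the intrinsic radius, as in \cite{FMM}.

Exhaust $R$ by connected smoothly bounded compact domains $R_1\Subset R_2\Subset\cdots$ such that $R_1$ is a disc and each $R_{k+1}$ is a regular neighbourhood of the union of $R_k$ and at most one arc attached as in Lemma \ref{lem:handle}. We construct bordered Riemann surfaces $M_1\Subset M_2\Subset\cdots$ in $R$, diffeomorphisms $h_k$ of $R$ with
\[
h_k(R_k)=\Mb_k,\qquad h_{k+1}|_{R_k}=h_k|_{R_k},
\]
and immersions $X_k\in\CMIn(\Mb_k)$ with values in $\B$ and $\dist_{X_k}(p_0,bM_k)>k$. Here $p_0\in M_1$ is fixed. To start, take a disc $M_1$, scale an element of $\CMIn(\Mb_1)$ into $\B$, and apply Corollary \ref{cor:step}.

Given the $k$-th stage, let $\gamma$ be the image under $h_k$ of the next arc, or the empty set if there is none. By Lemma \ref{lem:handle}, we can approximate $X_k$ by an immersion of negative curvature from a neighbourhood of $\Mb_k\cup\gamma$ into $\B$. An isotopy of $R$ fixing $\Mb_k$ shrinks $h_k(R_{k+1})$ to a regular neighbourhood $\Mb_{k+1}$ of $\Mb_k\cup\gamma$, with real analytic boundary, on which this immersion is defined. This gives $h_{k+1}$. Corollary \ref{cor:step} then gives $X_{k+1}$, as close to $X_k$ on $\Mb_k$ as we wish.

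The maps $h_k$ define a diffeomorphism of $R$ onto $\Omega=\bigcup_kM_k$. For $k\ge2$, choose a compact domain $L_k$ with $\Mb_{k-1}\subset L_k\subset M_k$ and $\dist_{X_k}(p_0,bL_k)>k$. If the later approximations are close enough, the $X_k$ converge locally uniformly on $\Omega$ to a conformal harmonic map $Y:\Omega\to\overline\B$ that is an immersion of negative curvature near each $L_k$ and satisfies $\dist_Y(p_0,bL_k)>k$. The sets $L_k$ exhaust $\Omega$, so $Y$ is complete.
\end{proof}

\section{Recovering the complex structure}\label{sec:structure}

\noindent
In this section we prove Lemma \ref{lem:structure}, keeping its notation. We first map $\Mb$ into the closure of the trimmed surface with small dilatation. We then remove the dilatation by a deformation that may displace the boundary only within $\Delta$. The idea of restoring a conformal structure by an auxiliary deformation goes back to Garsia \cite{Garsia}.

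\begin{lemma}\label{lem:beltrami}
Let $\Theta_j:N\to W$ be smooth orientation-preserving immersions that equal the identity near $\Delta$ and whose Beltrami coefficients tend to $0$ in $\Cscr^4(N)$. For large $j$, there are $\Cscr^1$ immersions $\alpha_j:\Mb\to N$, tending to the inclusion in $\Cscr^1(\Mb)$, such that $\alpha_j(bM)\subset bM\cup\Delta$ and $\Theta_j\circ\alpha_j$ is holomorphic on $M$.
\end{lemma}

\begin{proof}
We use a holomorphic immersion $z:W\to\C$ \cite{GN} as a local coordinate everywhere. Vector fields, Beltrami coefficients, and quadratic differentials thereby become functions. Extend the Beltrami coefficients $\mu_j$ of $\Theta_j$ to a fixed compact neighbourhood of $N$ so that they still tend to $0$ in $\Cscr^4$.

Let $J$ be an open arc of $bM$ whose closure lies in the interior of $\Delta$. Let $\Vscr$ be the real Hilbert space of vector fields of Sobolev class $H^3$ on $\Mb$ that are tangent to $bM$ along $bM\setminus J$. Such fields are of class $\Cscr^1$. Choose a smooth Riemannian metric on $W$ for which $bM$ is totally geodesic. For small $v\in\Vscr$, set $\alpha_v(x)=\exp_xv(x)$.

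The map $\alpha_v$ is an immersion, and $\alpha_v(bM)\subset bM\cup\Delta$. The set $\alpha_v(\Mb)\setminus N=\alpha_v(M)\setminus N$ is open and closed in $W\setminus N$, and relatively compact in $W$. It is empty since $N$ is Runge. Hence $\alpha_v(\Mb)\subset N$.

By the chain rule, $\Theta_j\circ\alpha_v$ is holomorphic if and only if $\mathscr F(v,\mu_j)=0$, where
\[
\mathscr F(v,\mu)=(z\circ\alpha_v)_{\bar z}+(\mu\circ\alpha_v)\,\overline{(z\circ\alpha_v)_z}.
\]
This is a $\Cscr^1$ map from a neighbourhood of $(0,0)$ in $\Vscr\times\Cscr^4$ to $H^2(M,\C)$. It vanishes at $(0,0)$, where its partial differential in $v$ is $v\mapsto v_{\bar z}$. By the implicit function theorem, it suffices to show that this operator maps $\Vscr$ onto $H^2(M,\C)$.

We use the Fredholm alternative for the linear Riemann--Hilbert problem (see \cite[Appendix C]{MS}). On the fields that are tangent to all of $bM$, the operator $v\mapsto v_{\bar z}$ has closed range of finite codimension. The annihilator of this range consists of the functionals
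\[
u\longmapsto\Im\int_Mu\,q\,d\bar z\wedge dz,
\]
where $q\,dz^2$ is a holomorphic quadratic differential, smooth on $\Mb$ and real along $bM$.

The image of $\Vscr$ contains this range, so it is closed, and any functional annihilating it has the above form. Let $t=dz/|dz|$ along $bM$, so that $qt^2$ is real. For such a functional, Stokes' theorem gives
\[
0=\Im\int_{bM}vq\,dz=\int_J\Im(v/t)\,qt^2\,|dz|\quad\text{for all }v\in\Vscr.
\]
The normal component $\Im(v/t)$ can be any smooth function with compact support in $J$. Hence $q$ vanishes on $J$, and so identically. This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
We work in one box and drop the index $i$. Let $f$ and $f_j$ be the conformal maps of $D$ and $D^j$ onto the unit disc that vanish at $\zeta_0=\ii h/2$ and have positive derivative there. By Carath\'eodory's kernel theorem, $f_j\to f$ locally uniformly on $D$. By the Schwarz lemma, $|f|\le|f_j|$ on $D^j$. Set
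\[
G=\{b<|\Re\zeta|<a,\ |\Im\zeta|<h\}.
\]
The upper half of $G$ lies in $D^j$. Schwarz reflection extends $f$ and $f_j$ injectively to $D\cup G$ and $D^j\cup G$, respectively. The inequality $|f|\le|f_j|$ shows that the extensions are locally uniformly bounded on $G$. So $f_j\to f$ there too, by Vitali's theorem.

Consequently, the conformal maps $\rho_j=f_j^{-1}\circ f:D\to D^j$ extend, for large $j$, to a neighbourhood of any given compact subset of $D\cup G$. They converge to the identity there and take real points to real points.

Fix $b<b'<b''<a$, and let
\[
D'=\{|\Re\zeta|<b',\ 0<\Im\zeta<h/4\},\qquad D''=\{|\Re\zeta|<b'',\ 0<\Im\zeta<h/3\}.
\]
For large $j$, the map $\rho_j$ takes the crosscut $D\cap bD'$ into $D''$. The set $D\setminus D''\subset D^j$ is connected and contains $\zeta_0$. Its preimage is therefore connected, contains $\zeta_0$, and misses the crosscut. It follows that
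\begin{equation}\label{eq:inside}
\rho_j(D\cap\overline{D'})\subset D''.
\end{equation}

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near $\overline{D'}$, with compact support in $\{|\Re\zeta|<a,\ |\Im\zeta|<h\}$. For small $\tau_j\in(0,1/j)$, define
\[
\Theta_j(\zeta)=\zeta+\chi(\zeta)\big(\rho_j(\zeta+\ii\tau_j)-\zeta\big),\qquad\zeta\in\overline D,
\]
where the last term is read as $0$ off the support of $\chi$. This is a smooth map of the convex set $\overline D$ into itself. Near $\overline{D'}$, it is a holomorphic immersion into $D^j$. On the closure of $\overline D\setminus\overline{D'}$, it converges to the identity with all derivatives, so for large $j$ its values there lie in $\overline D\setminus Z^j$. Thus $\Theta_j$ is an immersion into $\overline{D^j}$ for large $j$, and its Beltrami coefficient tends to $0$ with all derivatives.

Now fix a large $j$ and let $\tau_j\to0$. For real $\zeta$ with $b'\le|\zeta|\le a$, the imaginary part of $\Theta_j(\zeta)$ tends to $0$ uniformly. For real $\zeta$ with $|\zeta|\le b'$, the points $\Theta_j(\zeta)=\rho_j(\zeta+\ii\tau_j)$ lie in $D''$ by \eqref{eq:inside}, and they leave every compact subset of $D^j$ uniformly. The set $A^j\cap\overline{D''}$ is such a compact subset. We can therefore choose $\tau_j$ so that $\Theta_j(\overline D\cap bM)$ misses $A^j$.

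Do this in every box, and extend $\Theta_j$ by the identity to the rest of $N$. Then
\[
\Theta_j(N)\subset\overline{M^j}\cup\Delta,\qquad \Theta_j(bM\cup\Delta)\cap A^j=\varnothing.
\]
Let $\alpha_j$ be given by Lemma \ref{lem:beltrami}, and set $\psi_j=\Theta_j\circ\alpha_j$. The last display gives (i). Property (ii) holds because both $\alpha_j$ and $\Theta_j$ converge to the identity on compact subsets of $M$. Property (iii) holds because $\alpha_j$ converges to the inclusion uniformly, while $\Theta_j$ maps each $\overline D_i$ into itself and fixes all other points.
\end{proof}

\end{document}
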